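\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Stable semigroups and total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the density $p_t(x)$, $t,x>0$, of a strictly stable
process with index $\alpha$ and positivity parameter $\rho$ is
totally positive of order $n$ if and only if each of $1/\rho$ and
$1/(\alpha\rho)$ is an integer or at least $n$. This answers a
question of Karlin ($\rho=1$) and one of Simon on Izergin's
determinant ($\alpha=1$). It follows from a characterization of
the bell-shaped P\'olya frequency functions of any finite order.
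\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In \cite{karlin-book}, Karlin observed that the density $p_t(x)$ of
the positive stable semigroup of index $\alpha$ is totally positive
of every order when $1/\alpha$ is an integer, and asked for its
order at the other values of $\alpha$ (see the account in
\cite{simon-cauchy}). In \cite{simon-msu}, Simon proved that order 2
holds exactly for $\alpha\le 1/2$. In \cite{simon-cauchy}, he related
the question to the kernel
\begin{equation}
K_\rho(x,y)=\frac{1}{x^2+2xy\cos\pi\rho+y^2},\qquad x,y>0,
\label{cauchy-kernel}
\end{equation}
whose minors are Izergin's determinants \cite{izergin}. He showed
that $K_\rho$ can be totally positive of order $n$ only if $1/\rho$
is an integer or at least $n$, and deduced the same restriction on
$1/\alpha$. Using alternating sign matrices, he proved order $n$ for
$K_\rho$ when $\rho$ is below a bound of size about $n^{-2}$. The
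full converse was left open for both kernels, and to our knowledge
it has remained so.

In \cite{fwz}, Foda, Wheeler and Zuparic expanded Lascoux's form
\cite{lascoux} of Izergin's determinant in Schur functions by the
Cauchy-Binet identity. They then let the KP time variables take
values other than power sums, and generated all the Pl\"ucker
coordinates in the expansion from one ordered product of
exponentials of fermion bilinears. Here we use a similar product to control
signs. We approximate the minors of a kernel by Schur functions whose
times are {\it differences} of power sums, and generate these from a
product of exponentials with non-negative coefficients. This settles
both questions, and their common extension to all strictly stable
processes. It also gives, for bell-shaped densities, a finite order
counterpart of Schoenberg's classification \cite{schoenberg} of the
P\'olya frequency functions of infinite order.

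Section {\bf \ref{definitions}} contains the definitions and the two
theorems. In section {\bf \ref{fermions}}, we construct the product
of exponentials. In section {\bf \ref{sufficient}}, we take its
continuum limit to obtain a criterion for total positivity of order
$n$, and in section {\bf \ref{necessary}}, we prove the converse. In
section {\bf \ref{stable}}, we apply the criterion to stable
semigroups and to Izergin's determinant. Section
{\bf \ref{discussion}} compares the results with earlier ones.

\section{Kernels, spectral functions and stable laws}
\label{definitions}

We fix the terminology here, following \cite{karlin-book} for total
positivity. Throughout, $n\ge2$ is an integer.

\subsection{Totally positive kernels}
A kernel $K(x,y)$, on a product of two subsets of $\R$, is {\it
totally positive of order $n$}, or $\TP_n$, if
\[
\det\left[K(x_i,y_j)\right]_{i,j=1}^k\ge0
\]
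whenever $k\le n$, $x_1<\cdots<x_k$ and $y_1<\cdots<y_k$. It is {\it
strictly} $\TP_n$ if all these minors are positive. Both properties
survive multiplication by positive functions of $x$ and of $y$, and
changes of the two variables that are both increasing or both
decreasing. The kernel $e^{xy}$ is strictly $\TP_n$ for every $n$.

\subsection{The Cauchy-Binet identity}
If $K(x,y)=\int K_1(x,\xi)K_2(\xi,y)\,d\xi$ converges absolutely, then
\begin{equation}
\det\left[K(x_i,y_j)\right]=
\int_{\xi_1<\cdots<\xi_k}
\det\left[K_1(x_i,\xi_l)\right]\det\left[K_2(\xi_l,y_j)\right]
d\xi_1\cdots d\xi_k,
\label{cauchy-binet}
\end{equation}
and likewise for sums. So a product of $\TP_n$ kernels is $\TP_n$.

\subsection{P\'olya frequency measures}
\label{closure}
Let $g_\sigma$ be the centred Gaussian density of variance $\sigma$.
The kernel $g_\sigma(x-y)$ is $\TP_n$ for every $n$. We call a
probability measure $\mu$ on $\R$ a {\it P\'olya frequency measure of
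order $n$}, or $\PF_n$, if $(\mu*g_\sigma)(x-y)$ is $\TP_n$ for all
$\sigma>0$. If $\mu$ has a continuous density $f$, this is equivalent
to $f(x-y)$ being $\TP_n$, by (\ref{cauchy-binet}) in one direction
and $\sigma\to0$ in the other.

The class $\PF_n$ is closed under translations, reflection and weak
limits. It is also closed under convolution, by (\ref{cauchy-binet})
and $g_\sigma=g_{\sigma/2}*g_{\sigma/2}$.

\subsection{Spectral functions}
Take $A\ge0$, $B\in\R$, and a real measurable function $\varphi$ with
\begin{equation}
\int_\R\frac{|\varphi(s)|}{|s|(1+s^2)}\,ds<\infty.
\label{integrability}
\end{equation}
Define
\begin{align}
E(z)&=Az^2+Bz+\int_\R \kappa(z,s)\varphi(s)\,ds,
\label{exponent}\\
\kappa(z,s)&=\frac1{s-z}-\frac1s-\frac{z}{1+s^2}
=\frac{z(1+sz)}{(s-z)\,s(1+s^2)}.
\nonumber
\end{align}
The function $E$ is holomorphic off the real axis, and across any
open interval on which $\varphi$ vanishes. Dominated convergence and
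Fatou's theorem on Poisson integrals give
\begin{equation}
\lim_{y\downarrow0}E(iy)=0,\qquad
\lim_{y\downarrow0}\operatorname{Im}E(x+iy)=\pi\varphi(x)
\quad\text{for almost all }x.
\label{boundary}
\end{equation}
From now on, statements about the values of $\varphi$ are meant almost
everywhere.

Suppose that $\varphi_+(s)=\varphi(s)$ and $\varphi_-(s)=-\varphi(-s)$
are non-negative for $s>0$. Then (\ref{exponent}) is a
L\'evy-Khintchine exponent, with L\'evy density
$\int_0^\infty e^{-s|x|}\varphi_\pm(s)\,ds$ on $\pm x>0$. So there is
a probability measure $\mu$ with {\it transform}
\begin{equation}
\int e^{zx}\mu(dx)=e^{E(z)},\qquad z\in i\R.
\label{transform}
\end{equation}
We say that $\mu$ has {\it spectral function} $\varphi$. Convolution
adds spectral functions, and reflection exchanges $\varphi_+$ and
$\varphi_-$.

\subsection{Elementary factors}
For $0<a\le b\le\infty$ and $c>0$, direct integration and the
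Weierstrass product for $\Gamma$ give the following correspondences
between $\varphi$ and $e^E$, with $A=0$ and a suitable $B$:
\begin{equation}
\one_{(a,b)}(s)\ \longleftrightarrow\ \frac{1-z/b}{1-z/a},
\qquad\quad
\fl{s/c}\,\one_{(0,\infty)}(s)\ \longleftrightarrow\ \Gamma(1-z/c).
\label{factors}
\end{equation}

\subsection{Staircases and crossings}
We need two conditions, each imposed on both $\varphi_+$ and
$\varphi_-$.

\smallskip\noindent
{\it The staircase condition $(S_n)$.} The function
$\min(\varphi_\pm,\,n-1)$ is integer valued and non-decreasing on
$(0,\infty)$.

\smallskip\noindent
{\it The crossing condition $(C_n)$.} For each $k=1,\ldots,n-1$, there
is $c^\pm_k\in[0,\infty]$ such that $\varphi_\pm\le k$ on
$(0,c^\pm_k)$ and $\varphi_\pm\ge k$ on $(c^\pm_k,\infty)$.

\smallskip
In this language, Schoenberg's theorem \cite{schoenberg} says that
$\mu$ is $\PF_n$ for {\it all} $n$ if and only if it has a spectral
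function that satisfies $(S_n)$ for all $n$.

\subsection{Bell-shaped densities}
A smooth probability density is {\it bell-shaped} if it tends to zero
at $\pm\infty$ and its $k$-th derivative changes sign exactly $k$
times, for every $k$. The crossing condition was introduced in this
context by Kwa\'snicki \cite{kwasnicki}. In \cite{kwasnicki-simon},
Kwa\'snicki and Simon proved that every bell-shaped probability
density has a spectral function that satisfies $(C_n)$ for all $n$.
We use this only for the last sentence of Theorem \ref{main}.

\subsection{The criterion}

\begin{theorem}
\label{main}
Let $\mu$ be a probability measure with spectral function $\varphi$.
\begin{enumerate}
\item[(a)] If $\varphi$ satisfies $(S_n)$, then $\mu$ is $\PF_n$.
\item[(b)] If $\mu$ is $\PF_n$ and $\varphi$ satisfies $(C_n)$, then
$\varphi$ satisfies $(S_n)$.
\end{enumerate}
In particular, for a bell-shaped density $f$, the kernel $f(x-y)$ is
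$\TP_n$ if and only if the spectral function of $f$ satisfies $(S_n)$.
\end{theorem}

\subsection{Stable semigroups}
Let $X_t$ be a real, non-deterministic L\'evy process that is strictly
stable of index $0<\alpha\le2$. It has a smooth density
$p_t(x)=t^{-1/\alpha}p_1(t^{-1/\alpha}x)$. We assume that its {\it
positivity parameter} $\rho=\mathbb{P}(X_1>0)$ is not zero. Then
\begin{equation}
0<\rho\le1,\qquad \alpha\rho\le1,\qquad(\alpha,\rho)\ne(1,1),
\label{admissible}
\end{equation}
and Zolotarev's formula \cite[Section 2.6]{zolotarev} reads
\begin{equation}
\mathbb{E}\left[X_1^z\mid X_1>0\right]=
C^z\,\frac{\Gamma(1-z/\alpha)}{\Gamma(1-\rho z)}\,
\frac{\Gamma(1+z)}{\Gamma(1+\rho z)},\qquad z\in i\R,
\label{zolotarev}
\end{equation}
where $C>0$ is a scale parameter.

\begin{theorem}
\label{stable-theorem}
The kernel $p_t(x)$, $t,x>0$, is $\TP_n$ if and only if each of the
numbers $1/\rho$ and $1/(\alpha\rho)$ is an integer or is at least
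$n$. In that case it is strictly $\TP_n$.
\end{theorem}

\section{A fermionic expression for Toeplitz minors}
\label{fermions}

\subsection{Differences of power sums}
Take real variables $u_l,v_l$, $1\le l\le N$, with
\begin{equation}
u_1\ge\cdots\ge u_N,\qquad 0\le v_l\le u_l,\qquad
v_l=0\ \text{ for } l<n,
\label{hypotheses}
\end{equation}
and put $v_l=0$ for $l>N$. We set the KP times to
$t_r=\frac1r\sum_{l=1}^N(u_l^r-v_l^r)$, and define $h_j$, $j\in\Z$, by
\[
H(\zeta)=\exp\Big(\sum_{r\ge1}t_r\zeta^r\Big)
=\prod_{l=1}^N\frac{1-v_l\zeta}{1-u_l\zeta}
=\sum_{j}h_j\zeta^j,
\]
with $h_j=0$ for $j<0$. For a partition $\lambda$, the Schur function
at these times is $\chi_\lambda=\det\left[h_{\lambda_i-i+j}\right]$.
The aim of this section is the following.

\begin{proposition}
\label{toeplitz}
Under (\ref{hypotheses}), the matrix $T=[h_{j-i}]_{i,j\in\Z}$ is
$\TP_n$.
\end{proposition}

\subsection{Example: $n=N=2$}
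Here $v_1=0$ and $u_1\ge u_2\ge v_2\ge0$. One finds
\begin{align*}
\chi_{[1]}&=u_1+(u_2-v_2),\\
\chi_{[2]}&=u_1(u_1-v_2)+u_1u_2+(u_2-v_2)u_2,\\
\chi_{[1,1]}&=(u_1-v_2)(u_2-v_2),\\
\chi_{[1,1,1]}&=-v_2(u_1-v_2)(u_2-v_2).
\end{align*}
In the first three lines, each $v_2$ is absorbed into a non-negative
difference. The last line shows that this fails for a partition with
more than $n$ parts. We now carry out the absorption in general.

\subsection{A sequence of bases}
For $0\le m\le N$ and $j\ge0$, consider the polynomials
\[
P^{(m)}_j=\zeta^j\prod_{l>m+j}(1-v_l\zeta).
\]
For $1\le m\le N$, set $w_{m,j}=u_m-v_{m+j}$. These weights are
non-negative, since $u_m\ge u_{m+j}\ge v_{m+j}$ if $m+j\le N$, and
$v_{m+j}=0$ otherwise. From
$1-u_m\zeta=(1-v_{m+j}\zeta)-w_{m,j}\zeta$, we get
\[
(1-u_m\zeta)P^{(m)}_j=P^{(m-1)}_j-w_{m,j}P^{(m-1)}_{j+1}.
\]
Dividing by $1-u_m\zeta$ and iterating in $j$ gives the identity of
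formal power series
\begin{equation}
\frac{P^{(m-1)}_i}{1-u_m\zeta}=\sum_{j\ge i}(U_m)_{ij}\,P^{(m)}_j,
\qquad
(U_m)_{ij}=w_{m,i}\,w_{m,i+1}\cdots w_{m,j-1},
\label{step}
\end{equation}
where $U_m$ is upper triangular with unit diagonal, and its indices
start from 0.

At one end of the sequence, $P^{(N)}_j=\zeta^j$. At the other,
$P^{(0)}_i=\zeta^i\prod_{l=1}^N(1-v_l\zeta)$ for $i\le n-1$, by the
last condition in (\ref{hypotheses}). Applying (\ref{step}) for
$m=1,\ldots,N$, and reading off the coefficients of
$\zeta^iH(\zeta)$, we find
\begin{equation}
h_{j-i}=(U_1U_2\cdots U_N)_{ij},\qquad 0\le i\le n-1,\quad j\ge0.
\label{rows}
\end{equation}

\subsection{A product of exponentials}
Let $Y_r$ be the matrix with a single non-zero entry, equal to 1, in
position $(r,r+1)$. As $Y_r^2=0$, we have $e^{wY_r}=1+wY_r$, and
\begin{equation}
U_m=e^{w_{m,0}Y_0}\,e^{w_{m,1}Y_1}\,e^{w_{m,2}Y_2}\cdots,
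\label{exponentials}
\end{equation}
where any given entry involves only finitely many factors. On
exterior powers of the space of row vectors, $Y_r$ acts as the
bilinear $\psi_{r+1}\psi^*_r$, which moves a fermion to the next site.
No fermion passes another, so no sign appears. In matrix terms, every
minor of $e^{wY_r}$ is $0$, $1$ or $w$.

By the Cauchy-Binet identity, all minors of $U_1\cdots U_N$ are
non-negative. Now let $\lambda$ have at most $k\le n$ parts. The minor
of $T$ with rows $0,\ldots,k-1$ and columns
$\lambda_k,\lambda_{k-1}+1,\ldots,\lambda_1+k-1$ is $\chi_\lambda$. By
(\ref{rows}), it is also a minor of $U_1\cdots U_N$. Hence
\begin{equation}
\chi_\lambda\ge0\quad\text{whenever $\lambda$ has at most $n$ parts.}
\label{plucker}
\end{equation}

\subsection{Arbitrary rows}
Consider any $k\times k$ minor of $T$, with $k\le n$. After a common
translation of the indices, its columns are $\lambda_i+k-i$ and its
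rows are $\eta_i+k-i$, for partitions $\lambda,\eta$ with at most $k$
parts. By the Jacobi-Trudi identity and the Littlewood-Richardson rule
\cite[I.5, I.9]{macdonald}, the minor equals
\[
\det\left[h_{\lambda_i-\eta_j-i+j}\right]_{i,j=1}^k
=\sum_{\nu\subseteq\lambda}c^\lambda_{\eta\nu}\,\chi_\nu,
\qquad c^\lambda_{\eta\nu}\ge0.
\]
This is a polynomial identity in $h_1,h_2,\ldots$, so it holds at our
times. Every $\nu$ in the sum has at most $n$ parts, and
Proposition \ref{toeplitz} follows from (\ref{plucker}).

\subsection{Remark on tableaux}
Expanding the exponentials in (\ref{exponentials}) writes
$\chi_\lambda$ as a sum over tableaux. That sum is a form of the known
formula for factorial and supersymmetric Schur functions
\cite{macdonald-variations,goulden-greene}. What we take from it is
that, under (\ref{hypotheses}), it has no negative terms when
$\lambda$ has at most $n$ parts.

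\section{The staircase condition is sufficient}
\label{sufficient}

We prove Theorem \ref{main}(a), starting from rational transforms.

\subsection{Rational transforms}
\label{rational}
Let $0<a_1\le\cdots\le a_N<\infty$ and $a_l\le b_l\le\infty$, with
$b_l=\infty$ for $l<n$. We claim that the measure $\mu$ with transform
\begin{equation}
\prod_{l=1}^N\frac{1-z/b_l}{1-z/a_l}
\label{rational-transform}
\end{equation}
is $\PF_n$. For $\epsilon>0$, the variables $u_l=e^{-\epsilon a_l}$ and
$v_l=e^{-\epsilon b_l}$ satisfy (\ref{hypotheses}). Let $\mu_\epsilon$
be the probability measure with mass $h_j/H(1)$ at $\epsilon j$. Its
transform $H(e^{\epsilon z})/H(1)$ tends to (\ref{rational-transform})
as $\epsilon\to0$. So $\mu_\epsilon\to\mu$ weakly, and
$\mu_\epsilon*g_\sigma\to\mu*g_\sigma$ locally uniformly. The kernel
\[
(\mu_\epsilon*g_\sigma)(\epsilon i-\epsilon j)
=\frac1{H(1)}\sum_{r\in\Z}g_\sigma(\epsilon i-\epsilon r)\,h_{r-j},
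\qquad i,j\in\Z,
\]
is $\TP_n$, by Proposition \ref{toeplitz} and the Cauchy-Binet
identity. Approximating given points $x_i,y_j$ by points of
$\epsilon\Z$ proves the claim.

\subsection{One-sided spectral functions}
Next let $A=0$ and $\varphi_-=0$, and assume $(S_n)$. Then
\[
\varphi=\sum_{l=1}^{n-1}\one_{(a_l,\infty)}+\omega,
\qquad 0<a_1\le\cdots\le a_{n-1}\le\infty,
\]
where $\omega\ge0$ vanishes outside $(a_{n-1},\infty)$. Here $a_1>0$
because of (\ref{integrability}). If $a_{n-1}=\infty$, then $\omega=0$,
and $\mu$ is a translate of a measure of subsection
{\bf \ref{rational}} with all $b_l=\infty$. So let $a_{n-1}<\infty$.

Suppose first that $\omega$ is a finite sum of indicator functions of
intervals. Label these $(a_n,b_n),\ldots,(a_N,b_N)$, in non-decreasing
order of their left ends. By (\ref{factors}), $\mu$ is again a
translate of a measure of subsection {\bf \ref{rational}}.

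Suppose next that $\omega\le L$ and that $\omega$ vanishes beyond $L$,
for some integer $L>a_{n-1}$. Divide $[a_{n-1},L]$ into equal cells. In
each cell, replace $\omega$ by $L$ times the indicator function of a
subinterval, whose length is chosen to keep the integral over the cell.
The result is of the type just treated. For fixed $z\in i\R$, the
function $\kappa(z,\cdot)$ is uniformly continuous on $[a_{n-1},L]$, so
the exponents converge to $E(z)$ as the cells shrink. Hence $\mu$ is a
weak limit of $\PF_n$ measures.

A general $\omega$ is the limit of $\min(\omega,L)\one_{(0,L)}$ as
$L\to\infty$. The exponents converge by (\ref{integrability}) and
dominated convergence, so $\mu$ is $\PF_n$ in this case too.

\subsection{The general case}
A measure whose spectral function satisfies $(S_n)$ is the convolution
of a measure of the kind just treated, the reflection of another, and a
possibly degenerate Gaussian. By subsection {\bf \ref{closure}}, it is
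$\PF_n$. This proves Theorem \ref{main}(a).

\section{The staircase condition is necessary}
\label{necessary}

\subsection{Plan of proof}
We remove the steps of the staircase one by one, at a cost of one order
of positivity each. The device of cancelling the nearest singularity
goes back to Aissen, Schoenberg and Whitney \cite{asw}. We then show
that what remains of the spectral function cannot begin with values in
$[-1,0]$.

\subsection{Confluent minors}
Let $\mu$ be a probability measure, $\partial=d/dx$, and $D$ a real
polynomial with $D(0)=1$. Consider the family $F$ of functions
\[
F_\sigma=D(\partial)(\mu*g_\sigma),\qquad\sigma>0.
\]
They are real analytic and integrable, with integral 1, and
$F_{\sigma+\sigma'}=F_\sigma*g_{\sigma'}$. We say that $F$ {\it has
order $m$} if
\begin{equation}
\det\left[(-\partial)^{j-1}F_\sigma(x_i)\right]_{i,j=1}^k\ge0
\label{confluent}
\end{equation}
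for all $\sigma>0$, $k\le m$ and $x_1<\cdots<x_k$. If $\mu$ is $\PF_n$,
then the family with $D=1$ has order $n$. To see this, put
$y_j=(j-1)\epsilon$ in $\det[F_\sigma(x_i-y_j)]$, divide by
$\epsilon^{k(k-1)/2}$, and let $\epsilon\downarrow0$.

\subsection{The abscissa}
If $F$ has order 1, each $F_\sigma$ is a probability density. Its {\it
abscissa}
\[
a=\sup\Big\{s:\int e^{sx}F_\sigma(x)\,dx<\infty\Big\}
\]
does not depend on $\sigma$. We say that $F$ has {\it exponential
tails} if this integral is finite for all real $s$ near 0.

If $F$ has order 2, then (\ref{confluent}) says that
$F_\sigma'/F_\sigma$ is non-increasing on the complement of the zeros
of $F_\sigma$, which are isolated. At a zero it would jump from
$-\infty$ to $+\infty$, so there is none. Thus $F_\sigma$ is positive
and log-concave. In particular $F$ has exponential tails, and
$F_\sigma'/F_\sigma$ decreases to $-a$ at $+\infty$.

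\subsection{Removing one step}

\begin{lemma}
\label{removal}
Let $F$ have order $m\ge2$ and finite abscissa $a$. Then the family
$\widetilde F=(1+\partial/a)F$ has order $m-1$, exponential tails, and
abscissa at least $a$.
\end{lemma}

\begin{proof}
Write $F_\sigma=G*g$, with $G=F_{\sigma/2}$ and $g=g_{\sigma/2}$. As
$x\to+\infty$, the ratio $G(x-y)/G(x)$ tends to $e^{ay}$. By
log-concavity it is at most $\exp(-yG'(x)/G(x))$, which is at most
$e^{a|y|}$ for large $x$. Dominated convergence gives
\[
\frac{(-\partial)^jF_\sigma(x)}{G(x)}\ \longrightarrow\
\int e^{ay}(-\partial)^jg(y)\,dy=a^j\int e^{ay}g(y)\,dy.
\]
Take the determinant (\ref{confluent}) of size $k+1\le m$, divide its
last row by $G(x_{k+1})$, and let $x_{k+1}\to+\infty$. Up to a positive
factor, that row becomes $(1,a,\ldots,a^k)$. For $j=1,\ldots,k$ in
turn, subtract $1/a$ times column $j+1$ from column $j$. The last row
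becomes $(0,\ldots,0,a^k)$, and we are left with
\[
a^k\det\left[(-\partial)^{j-1}\widetilde F_\sigma(x_i)
\right]_{i,j=1}^k\ge0.
\]
The other two statements follow from
$\widetilde F_\sigma=G*(g+g'/a)$.
\end{proof}

\subsection{The spectral function near the abscissa}

\begin{lemma}
\label{sign}
Let $F$ have order 1, exponential tails and abscissa $a$. Suppose that
the transform of $F_1$ is $e^E$, where $E$ is given by (\ref{exponent})
with a real function $\omega$ in place of $\varphi$. Here $\omega$
satisfies (\ref{integrability}), but may have either sign. Then
\begin{enumerate}
\item[(i)] $\omega=0$ on $(0,a)$;
\item[(ii)] if $a<\infty$, there is no $\epsilon>0$ such that
$-1\le\omega\le0$ on $(a,a+\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral $\Phi(z)=\int e^{zx}F_1(x)\,dx$ is holomorphic in a strip
$-\delta<\operatorname{Re}z<a$, and equals $e^{E(z)}$ in its upper
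half. It is positive on the segment $(-\delta,a)$, so near that segment
it has a holomorphic logarithm that is real on the segment. Just above
the segment, this logarithm differs from $E$ by a constant. The first
limit in (\ref{boundary}) shows that the constant is zero, and the
second then gives (i).

For (ii), suppose that $-1\le\omega\le0$ on $I=[a,a+\epsilon]$, and put
\[
R(z)=\exp\int_I\frac{\omega(s)}{s-z}\,ds.
\]
For $\operatorname{Im}z>0$, the imaginary part of the exponent lies in
$[-\pi,0]$, so $\operatorname{Im}R\le0$. Also $R$ is holomorphic off
$I$, real on $\R\setminus I$, and equal to 1 at infinity. The
Nevanlinna representation of $-R$ is therefore
\[
R(z)=1-\int_I\frac{\nu(ds)}{s-z},
\]
for a finite non-negative measure $\nu$.

By (i), $\Phi=QR$ for $0<\operatorname{Re}z<a$, where $Q$ is
holomorphic for $0<\operatorname{Re}z<a+\epsilon$ and positive on
$(0,a+\epsilon)$. Landau's theorem \cite[Chapter II]{widder} says that
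the abscissa of a non-negative density is a singular point of $\Phi$.
Hence $a$ lies in the support of $\nu$.

Let $d=\min(a,\epsilon)/4$, $c=a-d$ and $J=[a,a+2d]$. The function
\begin{multline*}
\Phi(z)+\int_J\frac{Q(s)\,\nu(ds)}{s-z}\\
=Q(z)-Q(z)\int_{I\setminus J}\frac{\nu(ds)}{s-z}
+\int_J\frac{Q(s)-Q(z)}{s-z}\,\nu(ds)
\end{multline*}
is holomorphic in the disc $|z-c|<3d$. Comparing Taylor coefficients
at $c$,
\[
\frac{\Phi^{(l)}(c)}{l!}
=-\int_J\frac{Q(s)\,\nu(ds)}{(s-c)^{l+1}}+O\big((5d/2)^{-l}\big).
\]
As $\nu([a,a+d])>0$, the integral is at least a positive constant times
$(2d)^{-l}$. So $\Phi^{(l)}(c)<0$ for all large $l$. But
$\Phi^{(l)}(c)=\int x^le^{cx}F_1(x)\,dx$ is positive for even $l$.
\end{proof}

\subsection{Removing $(n-1)$ steps}
Let $\mu$ be $\PF_n$, with a spectral function that satisfies $(C_n)$.
By reflection, it is enough to treat $\varphi_+$. Start from
$F^{[0]}_\sigma=\mu*g_\sigma$, let $a_{k+1}$ be the abscissa of
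$F^{[k]}$, and put
\[
F^{[k]}=(1+\partial/a_k)F^{[k-1]},\qquad k=1,\ldots,n-1,
\]
for as long as $a_k$ is finite. By Lemma \ref{removal}, $F^{[k]}$ has
order $n-k$ and exponential tails, and $0<a_1\le a_2\le\cdots$. The
operator $1+\partial/a$ multiplies the transform by $1-z/a$. So, by
(\ref{factors}), Lemma \ref{sign} applies to $F^{[k]}$ with
\[
\omega_k=\varphi-\sum_{l=1}^k\one_{(a_l,\infty)},
\]
and shows that $\omega_k=0$ on $(0,a_{k+1})$. If $a_{k+1}=\infty$ for
some $k\le n-1$, then $\varphi_+$ is itself integer valued and
non-decreasing, and we are done.

Otherwise $a_1,\ldots,a_n$ are finite, and we claim that
\begin{equation}
\varphi\ge k\quad\text{on }(a_{k+1},\infty),\qquad k=0,\ldots,n-1.
\label{claim}
\end{equation}
This holds for $k=0$. Assume it for $k-1$. If $c_k^+>a_{k+1}$, then
$k-1\le\varphi\le k$ on $(a_{k+1},c_k^+)$. On that interval
$\omega_k=\varphi-k$, which contradicts Lemma \ref{sign}(ii). So
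$c_k^+\le a_{k+1}$, and $(C_n)$ gives (\ref{claim}) for $k$.

We now know that $\omega_{n-1}=0$ on $(0,a_n)$ and that
$\varphi\ge n-1$ on $(a_n,\infty)$. Therefore
\[
\min(\varphi_+,\,n-1)=\sum_{l=1}^{n-1}\one_{(a_l,\infty)},
\]
which proves Theorem \ref{main}(b).

\section{The order of a stable semigroup}
\label{stable}

\subsection{The spectral function}
Let $f$ be the density of $\log X_1$, conditional on $X_1>0$. It is
continuous, and
\begin{equation}
p_t(x)=\frac{\rho}{x}\,f\Big(\log x-\frac{\log t}{\alpha}\Big).
\label{logarithmic}
\end{equation}
So $p_t(x)$ is $\TP_n$, or strictly $\TP_n$, exactly when $f(x-y)$ is.
For $0<\theta\le1$ and $s>0$, put
\[
\phi_\theta(s)=\fl{s}-\fl{\theta s}\ge0.
\]
By (\ref{factors}), (\ref{admissible}) and (\ref{zolotarev}), $f$ has
the spectral function
\begin{equation}
\varphi_+(s)=\phi_{\alpha\rho}(s/\alpha),\qquad
\varphi_-(s)=\phi_\rho(s).
\label{stable-spectral}
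\end{equation}

\subsection{The crossing condition}
For $s<s'$, we have
\[
\phi_\theta(s')-\phi_\theta(s)>(1-\theta)(s'-s)-2\ge-2.
\]
As $\phi_\theta$ is integer valued, it never falls below $k$ once it
has reached $k+1$. Hence $(C_n)$ holds for every $n$, with crossing
points $\inf\{s:\varphi_\pm(s)\ge k+1\}$.

\subsection{The staircase condition}
There are three cases.

If $1/\theta$ is an integer, $\phi_\theta(s)$ counts the integers in
$[1,s]$ that it does not divide. So $\phi_\theta$ is non-decreasing.

If $1/\theta\ge n$, then $\phi_\theta(s)=\fl s$ for $s<n$. For
$s\ge n$, the first case gives
$\phi_\theta(s)\ge\phi_{1/n}(s)\ge\phi_{1/n}(n)=n-1$. So
$\min(\phi_\theta,n-1)$ is non-decreasing.

Otherwise $m<1/\theta<m+1$ for an integer $1\le m\le n-1$. Then
$\phi_\theta$ drops from $m$ to $m-1$ at $s=1/\theta$, and so does
$\min(\phi_\theta,n-1)$.

Thus (\ref{stable-spectral}) satisfies $(S_n)$ if and only if each of
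$1/\rho$ and $1/(\alpha\rho)$ is an integer or at least $n$. The first
statement of Theorem \ref{stable-theorem} now follows from
Theorem \ref{main}.

\subsection{Strict positivity}
Assume $(S_n)$. By (\ref{admissible}), one of $\rho$ and $\alpha\rho$
is less than 1. After reflecting $f$ if necessary, we therefore have
$\varphi_+(s)\ge\delta s-1$ for some $\delta>0$. Choose $c$ with
$\delta c\ge n+2$. The function $\varphi_+(s)-2\fl{s/c}$ equals
$\varphi_+(s)$ for $s<c$, and is at least $n-1$ for $s\ge c$. So
replacing $\varphi_+$ by this function preserves $(S_n)$.

Now $\Gamma(1-z/c)$ is the transform of the Gumbel density
\[
\gamma(x)=c\,e^{-cx}\exp(-e^{-cx}).
\]
The kernel $\gamma(x-y)$ is strictly $\TP_n$, since up to positive
factors it is $e^{x'y'}$ in the increasing variables $x'=-e^{-cx}$ and
$y'=e^{cy}$. By (\ref{factors}) and Theorem \ref{main}(a),
$f=\gamma*\gamma*\nu$ for some $\PF_n$ measure $\nu$.

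The density $f_0=\gamma*\nu$ is continuous, and $f_0(x-y)$ is $\TP_n$.
Apply (\ref{cauchy-binet}) to $f=\gamma*f_0$. The first determinant in
the integrand is positive. The second is continuous and non-negative.
It is not identically zero, because distinct translates of a
probability density are linearly independent, as one sees from their
Fourier transforms. So the integral is positive, and
Theorem \ref{stable-theorem} is proved.

\subsection{Karlin's question}
The positive stable semigroups are those with $\rho=1$ and
$0<\alpha<1$. When $1/\alpha$ is not an integer,
Theorem \ref{stable-theorem} shows that the largest $n$ for which
$p_t(x)$ is $\TP_n$ is
\[
n=\fl{1/\alpha}.
\]

\subsection{Izergin's determinant}
For $\alpha=1$ and $0<\rho<1$, and a suitable scale,
\[
p_t(x)=\frac{t\sin\pi\rho}{\pi}\,K_\rho(x,t).
\]
So the kernel (\ref{cauchy-kernel}) is $\TP_n$, and then strictly so,
if and only if $1/\rho$ is an integer or $\rho\le1/n$.

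In the notation of \cite{fwz}, where $u_i,v_j$ now denote rapidity
variables, the domain wall partition function $Z_N$ of the six vertex
model is an explicit product times
$\det\left[1/((u_i-v_j)(qu_i-v_j))\right]$. Set
\[
q=e^{2\pi i\rho},\qquad u_j=e^{-\pi i\rho}x_j,\qquad v_j=-y_j,
\]
with $0<x_1<\cdots<x_N$ and $0<y_1<\cdots<y_N$. On this connected set
the product does not vanish, and the determinant is
$\det[K_\rho(x_i,y_j)]$. The determinant is positive when $x_j=y_j$ for
all $j$. Indeed, by (\ref{zolotarev}), $f$ has the positive Fourier
transform $\sinh(\pi\rho\xi)/(\rho\sinh\pi\xi)$, so the matrix is then
positive definite. It follows that $Z_1,\ldots,Z_n$ are all free of
zeros on these sets if and only if $1/\rho$ is an integer or
$\rho\le1/n$.

\section{Discussion}
\label{discussion}

For $\rho=1$ and for $\alpha=1$, the necessity of the condition in
Theorem \ref{stable-theorem} is due to Simon \cite{simon-cauchy}. What
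is added here is its sufficiency at every order, with strict
inequalities, and both directions for all other strictly stable
processes. The expansion over alternating sign matrices used in
\cite{simon-cauchy} has complex terms, whose phases have to be
controlled. The product (\ref{exponentials}) has no cancellations. It
differs from the product in \cite{fwz} in that its bilinears add single
cells to a Young diagram, rather than hooks.

Theorem \ref{main} is not limited to stable laws. For example, a sum
of independent gamma variables, with shapes $p_1,p_2,\ldots,p_M$ and
rates $a_1<a_2<\cdots<a_M$, has the spectral function
$\sum_l p_l\one_{(a_l,\infty)}$. Its law is therefore $\PF_n$ if and
only if every partial sum $p_1+\cdots+p_l$ is an integer or at least
$n-1$. For one summand, this is the known threshold for truncated
powers, which goes back to Karlin \cite{karlin-absorption} (see also
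\cite{khare}). For $n=2$, where the property is log-concavity,
one-sided laws with a completely monotone L\'evy density were studied
by Yamazato \cite{yamazato}.

The crossing condition enters only in the proof of (\ref{claim}). We
have no necessary and sufficient condition for spectral functions that
rise above the level $n-1$ and later fall below it.

\end{document}
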